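# Operator-norm diffusion limits for random walk Metropolis: isotropic proposals, spectral gaps and $\Phi^4_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattingly, Pillai and Stuart proved a Hilbert-space diffusion limit for random walk Metropolis (RWM) when the proposal covariance is proportional to the prior covariance. They conjectured that isotropic proposals give a non-preconditioned SPDE with the same optimal acceptance rate, 0.234. We prove this conjecture, both in stationarity and from deterministic initial points. Our main tool is a non-asymptotic comparison of RWM with the Langevin semigroup in $L^2$ operator norm, uniform for large times. It also gives the spectral gap of RWM with the exact leading constant, and it applies to the lattice $\Phi^4_3$ model.

## 1. Previous results and what is new

Let $\zeta$ be standard normal. For $\ell>0$ put
$$\beta=2\,\mathbb P(\zeta>\ell/\sqrt2),\qquad h=h(\ell)=\ell^2\beta .$$
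The function $h$ is largest when $\beta\approx0.234$. Roberts, Gelman and Gilks [RGG] showed that $h$ is the speed of the diffusion limit of RWM for i.i.d. targets. The strongest relevant extensions known to me are the following.

* **Changes of measure from a Gaussian.** Mattingly, Pillai and Stuart [MPS] treat $\pi\propto e^{-\Psi}N(0,\mathcal C)$ with proposal covariance $2\ell^2\mathcal C/N$, in stationarity. Kuntz, Ottobre and Stuart [KOS] allow deterministic starting points for the same proposal. Their limit has coefficients driven by an auxiliary ODE. Neither theorem gives a rate.
* **Isotropic proposals for these targets.** Beskos, Roberts and Stuart [BRS] found the correct step size and derived 0.234 from the one-step squared jump distance. They do not obtain a limiting process. That limit is conjectured in the introduction of [MPS].
* **Other targets.** Scaling results are known for rough product targets [DLMR, ZBK] and for several classes of dependent targets [YRR, N].
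* **Spectral gaps.** For smooth strongly log-concave targets, Andrieu, Lee, Power and Wang [ALPW] determine the order of the gap in the dimension. Their lower bound has a constant of about $2\times10^{-4}$. Liu and Tong [LT] give lower bounds for nonsmooth targets. Exact asymptotics are known in fixed dimension as the step size vanishes [DLM].

To my knowledge, the following results are new.

1. A quantitative operator-norm comparison of RWM and Langevin dynamics at a fixed acceptance rate in $(0,1)$, with relative error bounds for the eigenvalues (Theorem 1).
2. The theorem of [MPS] for general diagonal proposal covariances, with a rate. This includes their conjecture. For isotropic proposals, 0.234 asymptotically maximises the spectral gap itself (Theorem 2).
3. The same limit from deterministic points for proposals rougher than the prior. In contrast with [KOS], there is no auxiliary ODE (Theorem 3).
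4. Convergence of RWM to a singular SPDE, the dynamical $\Phi^4_3$ model (Theorem 4).

## 2. Statements

### 2.1 The comparison theorem

Let $\pi=e^{-U}$ be a probability density on $\mathbb R^N$. Assume that $\nabla U$ is locally Lipschitz and that $\nabla^2U$ grows at most polynomially. Fix $\ell,\delta>0$, let $\eta\sim N(0,2\delta I)$, and write $E$ for expectation over $\eta$. Set
$$Q=U(u+\eta)-U(u),\qquad \alpha=1\wedge e^{-Q},\qquad p(u)=E\alpha,\qquad Df=f(u+\eta)-f(u).$$
The RWM kernel is $Pf=f+E[\alpha\,Df]$. We compare two nonnegative self-adjoint operators on $L^2(\pi)$:
$$\mathcal M=\frac{I-P}{\beta\delta},\qquad \mathcal A=-\Delta+\nabla U\cdot\nabla .$$
Unmarked norms of functions are $L^2(\pi)$ norms. Let $0=\gamma_0\le\gamma_1\le\cdots$ denote min–max values. The spectral gap of $P$ is $\operatorname{Gap}(P)=\beta\delta\,\gamma_1(\mathcal M)$.

Put $B=Q-\eta\cdot\nabla U(u)$ and
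$$\omega(u)=|\delta\Delta U(u)-\ell^2|+\big(\delta\|\nabla^2U(u)\|_{\rm op}\big)^{1/2}+E|B-\ell^2|+\sqrt\delta\,E|\nabla U(u+\eta)-\nabla U(u)| .$$
This function depends only on second derivatives of $U$. Suppose there are a matrix $K\ge0$, with $k=\|K\|_{\rm op}$, and numbers $p_0,\varepsilon>0$ such that:

* **(H1)** $\nabla^2U\ge-K$, $\ \delta\operatorname{tr}K\le\frac12$, and $\delta(1+k)\le\varepsilon^2$.
* **(H2)** $p\ge p_0$.
* **(H3)** $\|\omega v\|\le\varepsilon\big(\|v\|+(1+k)^{-1/2}\|\nabla v\|\big)$ for all compactly supported Lipschitz $v$.

For example, (H3) holds if $\omega\le\varepsilon$.

**Theorem 1.** *Assume (H1)–(H3) and let $\varepsilon_*=\varepsilon+\sqrt{\delta N(1+k)}$. There is $C=C(\ell,p_0)$ such that:*

*(a) For every $m\ge1$, with $t=m\beta\delta$,*
$$\|P^m-e^{-t\mathcal A}\|_{L^2(\pi)\to L^2(\pi)}\le C\varepsilon_*(1+t^{-1/2}).$$

*(b) For every $i$ such that $\epsilon_i:=C\varepsilon_*(1+\gamma_i(\mathcal A)^{1/2})\le1$,*
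$$|\gamma_i(\mathcal M)-\gamma_i(\mathcal A)|\le\epsilon_i\,\gamma_i(\mathcal A).$$

No product structure, reference measure or Poincaré inequality is assumed.

### 2.2 Measures on Hilbert space

Let $\mathcal H^s$ be the sequence space with norm $\|x\|_s^2=\sum j^{2s}x_j^2$. Let $\mathcal C=\operatorname{diag}(\lambda_j^2)$ and $\Sigma=\operatorname{diag}(\sigma_j^2)$, with $\lambda_j,\sigma_j>0$. Define
$$c_j=j^{2s}\lambda_j^2,\qquad a_j=\frac{\sigma_j^2}{\lambda_j^2},\qquad S_N=\sum_{j\le N}a_j,\qquad r_N=\frac{\max_{j\le N}a_j}{S_N}.$$

**Assumption (A).** The function $\Psi:\mathcal H^s\to\mathbb R$ is bounded below and differentiable, and $\nabla\Psi:\mathcal H^s\to\mathcal H^{-s}$ is $M$-Lipschitz. Moreover $r_N\to0$, and $\sum c_j(1+a_j)^\theta<\infty$ for some $\theta>0$.

In [MPS], $\lambda_j\asymp j^{-\kappa}$ and $0\le s<\kappa-\frac12$. Their assumptions imply (A), with $r_N\asymp1/N$, whenever $a_j\asymp j^\mu$ for some $\mu\ge0$. Their theorem concerns $\sigma_j=\lambda_j$. Their conjecture concerns $\sigma_j=1$.

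Let $\Pi_N$ be the projection onto the first $N$ coordinates. Let $(X_m)$ be RWM on $\Pi_N\mathcal H^s$ with target $\pi_N\propto e^{-\Psi}N(0,\Pi_N\mathcal C)$ and proposal covariance $(2\ell^2/S_N)\Pi_N\Sigma$. Let $z^N$ be the linear interpolant with $z^N(m/S_N)=X_m$. The limit equation is
$$dz=-h\,\Sigma\big(\mathcal C^{-1}z+\nabla\Psi(z)\big)\,dt+\sqrt{2h}\,\Sigma^{1/2}dW, \tag{1}$$
where $W=(W_j)$ consists of independent standard Brownian motions. Section 4 shows that (1) has a unique mild solution.

In the coordinates $u_j=x_j/\sigma_j$, the chain is that of Section 2.1 with $\delta=\ell^2/S_N$. Write $\mathcal A_N$ for the corresponding operator $\mathcal A$. It does not depend on $\ell$, and $-h\mathcal A_N$ generates the Galerkin approximation of (1).

**Theorem 2.** *Assume (A) and fix $T<\infty$.*

*(a) Suppose the initial laws $\nu_N\ll\pi_N$ converge weakly in $\mathcal H^s$ to $\nu$, and that $\sup_N\nu_N(d\nu_N/d\pi_N>L)\to0$ as $L\to\infty$. Then $z^N\Rightarrow z$ in $C([0,T];\mathcal H^s)$, where $z$ solves (1) with $z(0)\sim\nu$. This includes $\nu_N=\pi_N$, with $\nu\propto e^{-\Psi}N(0,\mathcal C)$.*

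*(b) For large $N$, and every $f$ that is 1-Lipschitz for the norm $\|x\|_*^2=\sum j^{2s}x_j^2/a_j$,*
$$\max_{m\le TS_N}\big\|P^mf-e^{-(mh/S_N)\mathcal A_N}f\big\|_{L^2(\pi_N)}\le C_T\sqrt{r_N}.$$

*(c) For large $N$, Theorem 1 applies with $p_0$ independent of $N$ and $\varepsilon_*\le C(r_N+N/S_N)^{1/2}$. If $N/S_N\to0$, then*
$$\operatorname{Gap}(P)=\frac{h(\ell)}{S_N}\,\gamma_1(\mathcal A_N)\,\big(1+O(\varepsilon_*)\big).$$

For isotropic proposals in the setting of [MPS], $S_N\asymp N^{2\kappa+1}$ and $\varepsilon_*=O(N^{-1/2})$. For $\sigma_j=\lambda_j$, part (a) recovers their theorem, and part (b) adds a rate $N^{-1/2}$ relative to the Galerkin diffusion. (They also carry frozen coordinates $j>N$, whose $\mathcal H^s$ norm tends to zero.)

**Theorem 3.** *Assume (A) and $a_j\asymp j^\mu$ with $\mu>0$. Let $x^0\in\mathcal H^s$ satisfy*
$$\sum_{j\le N}(x^0_j/\lambda_j)^2=o(S_N),$$
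*and start the chain at $\Pi_Nx^0$. Then $\Pi_Jz^N\Rightarrow\Pi_Jz$ in $C([0,T];\mathbb R^J)$ for every $J$, where $z$ solves (1) with $z(0)=x^0$.*

For isotropic proposals in the setting of [MPS], the sum is $O(N^{2\kappa})$. Thus **every** $x^0\in\mathcal H^s$ is allowed.

### 2.3 The lattice $\Phi^4$ model

Let $d\le3$, $n\ge3$ and $N=n^d$. Index coordinates by the grid of mesh $1/n$ on the unit torus, and let $\Delta_n$ be the nearest-neighbour Laplacian. Fix $\lambda>0$ and a mass counterterm $b=b_n=o(n^2)$. Take
$$U(u)=-\tfrac12u\cdot\Delta_nu-\tfrac b2|u|^2+\tfrac\lambda4N\sum_iu_i^4+\text{const},\qquad \delta=\frac{\ell^2}{2d\,n^{d+2}}.$$
For the field $\phi=\sqrt N\,u$, the Langevin dynamics is
$$d\phi_i=(\Delta_n\phi+b\phi-\lambda\phi^3)_i\,dt+\sqrt{2N}\,dW_i. \tag{2}$$
We test fields against smooth functions by $\phi(f)=N^{-1}\sum_i\phi_if(i)$.

**Theorem 4.** *For large $n$, Theorem 1 applies with $p_0$ independent of $n$ and*
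$$\varepsilon_*\le C\big(n^{-d/2}+n^{(d-4)/2}+(1+|b|)^{1/2}/n\big).$$
*Suppose also that the stationary solutions of (2), tested against smooth functions, converge in finite-dimensional distributions to a continuous process $\phi^\infty$. Then stationary RWM, interpolated with time step $\beta\delta$ and tested against any $J$ smooth functions, converges in law to $\phi^\infty$ in $C([0,T];\mathbb R^J)$. If $\phi^\infty(0)$ is not deterministic, then*
$$\operatorname{Gap}(P)=\frac{h(\ell)}{2d\,n^{d+2}}\,\gamma_1(\mathcal A)\,\big(1+O(\varepsilon_*)\big).$$

Hairer and Matetski [HM, Theorem 1.1, Corollary 1.2 and its proof] supply the convergence hypothesis for $d=3$. For dyadic $n$, positive mass and small coupling, there are counterterms $b_n=O(n)$ for which the stationary solutions of (2) converge to the stationary dynamical $\Phi^4_3$ model. (Their field is $\phi/\sqrt2$.) Hence RWM converges to that model, and $\varepsilon_*=O(n^{-1/2})$.

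## 3. Proof of Theorem 1

In this section constants depend only on $\ell$ and $p_0$. Put
$$R=\sqrt\delta\,|\nabla U|,\qquad \chi(R)=\frac{R-\ell}{R+\ell}.$$
For fixed $u$, we can write $Q=\sqrt2R\zeta+B$ with $\zeta$ standard normal.

### 3.1 The acceptance probability

**Lemma 5.** *Almost everywhere,*
$$|p-\beta|\le\sqrt2|R-\ell|+\omega,\qquad \sqrt\delta\,|\nabla p|\le\omega,\qquad p\ge\tfrac1{10}e^{-(10(\ell^2+\omega)-R)_+}. \tag{3}$$
*For every compactly supported Lipschitz $v$,*
$$\|(R-\ell)v\|\le C\big(\|\omega v\|+\sqrt\delta\,\|\nabla v\|\big). \tag{4}$$

*Proof.* The map $y\mapsto1\wedge e^{-y}$ is 1-Lipschitz, and $\beta=E[1\wedge e^{-\sqrt2\ell\zeta-\ell^2}]$. This gives the first bound. The second follows from $|\nabla_u\alpha|\le|\nabla U(u+\eta)-\nabla U(u)|$.

For the third, $\mathbb P(\zeta\le-1/\sqrt2)>\frac15$, while Markov's inequality gives $\mathbb P(B>10(\ell^2+\omega))\le\frac1{10}$. So $Q\le10(\ell^2+\omega)-R$ with probability at least $\frac1{10}$.

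For (4), let $Z=\delta\chi(R)\nabla U$. Integration by parts gives
$$\int v^2(Z\cdot\nabla U-\operatorname{div}Z)\,d\pi=2\int v\,Z\cdot\nabla v\,d\pi .$$
We have $|Z|\le\sqrt\delta|R-\ell|$, $\ R\chi'(R)\le\frac12$ and $|\nabla R|\le\sqrt\delta\|\nabla^2U\|_{\rm op}$. Therefore
$$Z\cdot\nabla U-\operatorname{div}Z=\chi(R)(R^2-\delta\Delta U)-\delta\chi'(R)\nabla R\cdot\nabla U\ge(R-\ell)^2-\frac{|R-\ell|\,\omega}{\ell}-\frac{\omega^2}2 .$$
Thus $y=\|(R-\ell)v\|$ satisfies
$$y^2\le y\|\omega v\|/\ell+\tfrac12\|\omega v\|^2+2y\sqrt\delta\|\nabla v\|,$$
which implies (4). ∎

### 3.2 The main estimate

The space $C_c^\infty$ is an operator core for $\mathcal A$, because the density is positive and locally Lipschitz [BKR]. Write $[g]=\|\mathcal Ag\|+\|\nabla g\|$, and recall that $\|\nabla g\|=\|\mathcal A^{1/2}g\|$. For $g\in C_c^\infty$, Bochner's identity reads
$$\|\mathcal Ag\|^2=\|\nabla^2g\|^2+\int\nabla g\cdot\nabla^2U\,\nabla g\,d\pi,$$
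with the Hilbert–Schmidt norm on $\nabla^2 g$. Together with (H1) and $\nabla U\cdot\nabla g=\mathcal Ag+\Delta g$, it gives
$$\|\nabla^2g\|\le\sqrt{1+k}\,[g],\qquad \sqrt\delta\,\|\nabla U\cdot\nabla g\|\le\varepsilon_*[g]. \tag{5}$$
Both bounds extend to the domain of $\mathcal A$.

**Proposition 6.** *For $f\in L^2(\pi)$ and $g$ in the domain of $\mathcal A$,*
$$|\langle f,(\mathcal M-\mathcal A)g\rangle|\le C\,\|\mathcal M^{1/2}f\|\,\big(\varepsilon[g]+\sqrt\delta\,\|\nabla U\cdot\nabla g\|\big).$$

*Proof.* By (5) and density, we may take $f,g\in C_c^\infty$. For $F=F(u,\eta)$, put $\|F\|_\alpha^2=\int E[\alpha F^2]\,d\pi$. Reversibility gives
$$\langle f,\mathcal Mg\rangle=\frac1{2\beta\delta}\int E[\alpha\,Df\,Dg]\,d\pi,\qquad \|Df\|_\alpha^2=2\beta\delta\,\|\mathcal M^{1/2}f\|^2. \tag{6}$$
We will write $\langle f,\mathcal Ag\rangle$ in the same form, by differentiating the average of $f$ over an accepted move.

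*Step 1: an exact identity.* Let $q$ be the density of $\eta$, and set
$$\psi(u)=E[\alpha\,Df]=\int\big(1\wedge e^{U(u)-U(y)}\big)\,q(y-u)\,\big(f(y)-f(u)\big)\,dy .$$
The integrand is locally Lipschitz in $u$, and $\nabla U=0$ almost everywhere on each level set of $U$. Differentiating with $y$ fixed gives, almost everywhere,
$$\nabla\psi=E\Big[\alpha\,Df\Big(\frac\eta{2\delta}+1_{Q>0}\nabla U(u)\Big)\Big]-p\nabla f .$$
The function $\tilde f=f+\psi/p$ is locally Lipschitz. In its gradient the terms containing $\nabla f$ cancel:
$$\nabla\tilde f=\frac1pE\Big[\alpha\,Df\Big(\frac\eta{2\delta}+1_{Q>0}\nabla U-\frac{\nabla p}p\Big)\Big].$$
Also
$$\langle f,\mathcal Ag\rangle=\int\nabla\tilde f\cdot\nabla g\,d\pi-\langle\psi/p,\mathcal Ag\rangle .$$
Subtract this from (6), and let $\rho=Dg-\eta\cdot\nabla g$. We obtain $\langle f,(\mathcal M-\mathcal A)g\rangle=\int E[\alpha\,Df\,F]\,d\pi$, where
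$$F=\Big(\frac1\beta-\frac1p\Big)\frac{\eta\cdot\nabla g}{2\delta}+\frac\rho{2\beta\delta}-\frac1p\Big(1_{Q>0}\nabla U\cdot\nabla g-\frac{\nabla p\cdot\nabla g}p-\mathcal Ag\Big).$$
By Cauchy–Schwarz and (6), it suffices to bound $\sqrt\delta\|F\|_\alpha$. By (H2) and (3),
$$\sqrt\delta\|F\|_\alpha\le C\Big(\|(R-\ell)\nabla g\|+\|\omega\nabla g\|+\sqrt\delta\|\mathcal Ag\|+\sqrt\delta\|\nabla U\cdot\nabla g\|+\delta^{-1/2}\|\rho\|_\alpha\Big).$$
Apply (H3) and (4) to $v=|\nabla g|$. By (5) and (H1), the first three terms are at most $C\varepsilon[g]$.

*Step 2: the Taylor remainder.* Taylor's formula gives
$$\rho^2\le\int_0^1\big(\eta\cdot\nabla^2g(u+\tau\eta)\eta\big)^2\,d\tau .$$
Since $U(u)+\frac12u\cdot Ku$ is convex, for $0\le\tau\le1$ we have
$$\pi(u)\alpha=\min\{\pi(u),\pi(u+\eta)\}\le\pi(u)^{1-\tau}\pi(u+\eta)^\tau\le e^{\eta\cdot K\eta/8}\,\pi(u+\tau\eta).$$
Changing variables from $u$ to $u+\tau\eta$ yields
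$$\|\rho\|_\alpha^2\le\int E\big[e^{\eta\cdot K\eta/8}(\eta\cdot\nabla^2g(u)\eta)^2\big]\,d\pi(u).$$
By (H1), $Ee^{\eta\cdot K\eta/4}=\det(I-\delta K)^{-1/2}\le\sqrt2$. For a symmetric matrix $G$, Gaussian moment bounds give
$$\big(E(\eta\cdot G\eta)^4\big)^{1/2}\le C\delta^2\big((\operatorname{tr}G)^2+\|G\|_{\rm HS}^2\big).$$
Hence, by Cauchy–Schwarz, (5) and $\Delta g=\nabla U\cdot\nabla g-\mathcal Ag$,
$$\delta^{-1/2}\|\rho\|_\alpha\le C\sqrt\delta\big(\|\Delta g\|+\|\nabla^2g\|\big)\le C\big(\varepsilon[g]+\sqrt\delta\|\nabla U\cdot\nabla g\|\big).\qquad∎$$

### 3.3 Resolvents, semigroups and eigenvalues

Let $z\ne0$ with $|\arg z|\le3\pi/4$. Then $|z+y|\ge c(|z|+y)$ for $y\ge0$. The spectral theorem gives
$$\|\mathcal M^{1/2}(\bar z+\mathcal M)^{-1}\|\le C|z|^{-1/2},\qquad [(z+\mathcal A)^{-1}f]\le C(1+|z|^{-1/2})\|f\|.$$
The resolvent identity, Proposition 6 and (5) now imply
$$\|(z+\mathcal M)^{-1}-(z+\mathcal A)^{-1}\|\le C\varepsilon_*\big(|z|^{-1/2}+|z|^{-1}\big). \tag{7}$$

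**Part (a).** Integrate the resolvent difference against $e^{tz}$. Use the contour formed by the rays $\arg z=\pm3\pi/4$, $|z|\ge1/t$, and the arc $|z|=1/t$, $|\arg z|\le3\pi/4$. Cauchy's formula and (7) give
$$\|e^{-t\mathcal M}-e^{-t\mathcal A}\|\le C\varepsilon_*(t^{-1/2}+1).$$

The operator $P$ is nonnegative, as observed by Baxendale [B]. Indeed, $q$ is positive definite, so
$$\langle f,Pf\rangle\ge\int_0^\infty\!\!\iint(f1_{\pi>\tau})(u)\,q(u-y)\,(f1_{\pi>\tau})(y)\,du\,dy\,d\tau\ge0 .$$
For $y\in[0,1]$ we have $0\le e^{-my}-(1-y)^m\le my^2e^{-my}\le\min(1/m,y)$. Therefore
$$\|(P^m-e^{-t\mathcal M})f\|\le\min\big(\|f\|/m,\ \|(I-P)f\|\big). \tag{8}$$
Since $1/m\le(\beta\delta/t)^{1/2}\le\varepsilon t^{-1/2}$, part (a) follows.

**Part (b).** Write $\gamma=\gamma_i(\mathcal A)$ and $\gamma'=\gamma_i(\mathcal M)$. For $z>0$, (7) and the min–max principle give
$$\Big|\frac z{z+\gamma'}-\frac z{z+\gamma}\Big|\le C'\varepsilon_*(1+\sqrt z).$$
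Choose the constant of the theorem to be at least $8C'$.

If $\gamma>0$, take $z=\gamma$. The right side is then at most $\epsilon_i/8\le1/8$. This forces $\gamma'/\gamma\le3$, and then $|\gamma'/\gamma-1|\le\epsilon_i$. If $\gamma=0$, letting $z\downarrow0$ forces $\gamma'=0$. ∎

## 4. Proof of Theorem 2

From now on constants may depend on the model, on $\ell$ and on $T$, but not on $N$. We use the coordinates $u_j=x_j/\sigma_j$ and $v_j=x_j/\lambda_j=\sqrt{a_j}\,u_j$. Then
$$U=\tfrac12\sum a_ju_j^2+\Psi(x)+\text{const},\qquad \|x\|_s^2=\sum a_jc_ju_j^2,\qquad \|x\|_*^2=\sum c_ju_j^2 .$$
The functions $e^{-\Psi\circ\Pi_N}$ converge boundedly to $e^{-\Psi}$. Hence the $\pi_N$ have uniformly bounded densities with respect to their Gaussian reference measures. They converge weakly, and with all coordinate moments, to the measure proportional to $e^{-\Psi}N(0,\mathcal C)$.

### 4.1 Part (c)

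Let $A=\operatorname{diag}(a_j)$ and $K_0=\operatorname{diag}(a_jc_j)$. On $\mathbb R^N$,
$$-MK_0\le\nabla^2U-A\le MK_0,\qquad \delta\operatorname{tr}A=\ell^2,\qquad \delta\|A\|_{\rm op}=\ell^2r_N,\qquad \delta\operatorname{tr}K_0\le Cr_N .$$
These relations bound the first two terms of $\omega$ by $C\sqrt{r_N}$. For the third,
$$E|B-\ell^2|\le(2\delta^2\operatorname{tr}A^2)^{1/2}+M\delta\operatorname{tr}K_0\le C\sqrt{r_N}.$$
For the fourth, $|\partial_jU(u+\eta)-\partial_jU(u)|\le a_j|\eta_j|+M\sqrt{a_jc_j}\,|K_0^{1/2}\eta|$, so
$$E|\partial_jU(u+\eta)-\partial_jU(u)|^2\le Ca_jr_N. \tag{9}$$
Summing over $j$, we conclude that $\omega\le C\sqrt{r_N}$. This gives (H3), and (H2) follows from (3).

Take $K=\operatorname{diag}(a_j(Mc_j-1)_+)$. Since $c_j\to0$, only finitely many entries are nonzero. Also $\delta\le\ell^2r_N/a_1$. So (H1) holds for large $N$, with $k$ bounded and $\varepsilon=C\sqrt{r_N}$.

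Finally, $\gamma_1(\mathcal A_N)\le1/\operatorname{Var}_{\pi_N}(u_1)\le C$. Theorem 1(b) now gives the formula for the gap.

### 4.2 Part (b)

Drive two Langevin diffusions with the same noise. Their difference $\xi$ satisfies
$$\dot\xi_j=-a_j\xi_j-\sqrt{a_jc_j}\,y_j,\qquad\text{with}\quad \sum y_j^2\le M^2\sum a_jc_j\xi_j^2 .$$
Young's inequality gives
$$\frac d{dt}\sum c_j\xi_j^2\le\sum a_j(M^2c_j^2-1)\,c_j\xi_j^2\le C\sum c_j\xi_j^2 ,$$
because $Mc_j>1$ for only finitely many $j$. So, for bounded $\tau$, the function $g_\tau=e^{-\tau\mathcal A_N}f$ satisfies $\sum_j(\partial_jg_\tau)^2/c_j\le C$.

Integration by parts gives $\int(\partial_jU)^2d\pi_N=\int\partial_j^2U\,d\pi_N\le Ca_j$. Hence
$$\delta\|\nabla U\cdot\nabla g_\tau\|^2\le C\delta\sum_{j\le N}c_j\|\partial_jU\|^2\le Cr_N .$$
The spectral theorem gives $[g_\tau]\le(1+\tau^{-1/2})\|\nabla f\|$ and $\|\mathcal M^{1/2}e^{-\tau\mathcal M}\|\le\tau^{-1/2}$. Here $\|\nabla f\|\le C$. By Duhamel's formula and Proposition 6,
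$$\|e^{-t\mathcal M}f-e^{-t\mathcal A_N}f\|\le C\sqrt{r_N}\int_0^t(t-\tau)^{-1/2}(1+\tau^{-1/2})\,d\tau\le C\sqrt{r_N}$$
for $t\le hT$. Since $|(I-P)f|\le(2\delta\sum c_j)^{1/2}$, (8) completes the proof.

### 4.3 The limit equation

By a time change we may take $h=1$ here. Let
$$O_j(t)=\sqrt2\sigma_j\int_0^te^{-a_j(t-\tau)}dW_j(\tau).$$
Then $O_j(t)/\lambda_j=o_j(t)-e^{-a_jt}o_j(0)$, where $o_j$ is a stationary Ornstein–Uhlenbeck process with unit variance and rate $a_j$. Splitting $[0,T]$ into $\lceil a_jT\rceil$ intervals gives $\mathbb E\sup_{[0,T]}o_j^{2l}\le C_l(1+a_j)$ for each integer $l\ge1$. Taking $l\ge1/\theta$, we get
$$\sum_jj^{2s}\,\mathbb E\sup_{[0,T]}O_j^2\le C\sum_jc_j(1+a_j)^\theta<\infty .$$
So $O\in C([0,T];\mathcal H^s)$ almost surely.

A mild solution with initial value $z_0$ is a fixed point of
$$\mathcal Tz(t)=e^{-tA}z_0-\int_0^te^{-(t-\tau)A}\Sigma\nabla\Psi(z(\tau))\,d\tau+O(t).$$
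We have $\|e^{-tA}\Sigma\|_{\mathcal H^{-s}\to\mathcal H^s}\le\sum a_jc_je^{-a_jt}$. The integral of this bound against $e^{-\Lambda t}$ is $\sum c_ja_j/(a_j+\Lambda)$, which tends to zero as $\Lambda\to\infty$. For large $\Lambda$, the map $\mathcal T$ is therefore a $\frac12$-contraction on both $C([0,T];\mathcal H^s)$ and $L^2([0,T];\mathcal H^s)$, with the norms applied to $e^{-\Lambda t}z(t)$. This gives existence, and pathwise uniqueness in both spaces.

The Galerkin diffusion $\hat z^N$ is the fixed point of $\Pi_N\mathcal T$ with initial value $\hat z^N(0)$. In the weighted supremum norm,
$$\|\hat z^N-z\|\le2\|\hat z^N(0)-z_0\|_s+2\|(I-\Pi_N)z\|.$$
The last term tends to zero because $z$ has compact range. Hence $\hat z^N\Rightarrow z$ whenever the initial laws converge.

### 4.4 Part (a)

We use the forward–backward martingale decomposition of Lyons and Zheng, in the discrete form of [NPSS].

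**Lemma 7.** *For a stationary reversible chain, $2\le l<\infty$ and $F\in L^l$,*
$$\big\|\max_{i\le m}|F(X_i)-F(X_0)|\big\|_{L^l}\le C_l\sqrt m\,\|F(X_1)-F(X_0)\|_{L^l}.$$

*Proof.* The variables $F(X_{i+1})-PF(X_i)$ are martingale differences. The variables $F(X_i)-PF(X_{i+1})$ are reversed martingale differences. Their difference is the increment of $(F+PF)(X_i)$. The Burkholder and Minkowski inequalities give the stated upper bound for the increments of $F+PF$.

It remains to use $2F=(F+PF)+(I-P)F$ and
$$\big\|\max_{i\le m}|(I-P)F(X_i)|\big\|_{L^l}\le(m+1)^{1/l}\|F(X_1)-F(X_0)\|_{L^l}.\qquad∎$$

*Tightness.* First let the chain be stationary. Lemma 7 with $F=u_j$ and exponent 4 gives
$$\mathbb E|z^N_j(t)-z^N_j(t')|^4\le C_j|t-t'|^2 .$$
So each coordinate is tight.

Next take $F=v_j^{\,l}$ with an integer $l\ge1/\theta$. The moments of $v_j$ are uniformly bounded and $\delta a_j\le\ell^2$. Hence $\mathbb E|F(X_1)-F(X_0)|^2\le C\delta a_j$. Lemma 7 with exponent 2 gives $\mathbb E\max_{m\le\lceil TS_N\rceil}v_j(X_m)^{2l}\le C(1+a_j)$. Therefore
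$$\sup_N\mathbb E\sup_{t\le T}\|(I-\Pi_J)z^N(t)\|_s^2\le C\sum_{j>J}c_j(1+a_j)^\theta\longrightarrow0\qquad(J\to\infty).$$
This proves tightness in $C([0,T];\mathcal H^s)$. It transfers to the initial laws $\nu_N$, since every event $\mathcal E$ satisfies
$$\mathbb P_{\nu_N}(\mathcal E)\le L\,\mathbb P_{\pi_N}(\mathcal E)+\nu_N(d\nu_N/d\pi_N>L).$$

*Identification.* Let $f_1,\dots,f_l$ be bounded Lipschitz functions of finitely many coordinates, and let $t_1<\dots<t_l$. Compare $\mathbb E_x\prod_if_i(X_{\lfloor t_iS_N\rfloor})$ with the corresponding expectation for $\hat z^N$.

Replace the powers of $P$ by Langevin semigroups one at a time, starting with the innermost. At each replacement, the function acted on is bounded and $\|\cdot\|_*$-Lipschitz, uniformly in $N$, by Section 4.2. By part (b), the two expectations differ by $O(\sqrt{r_N})$ in $L^2(\pi_N)$. The difference is also uniformly bounded, so its $\nu_N$-integral tends to zero. By Section 4.3, every limit point of $z^N$ has the law of $z$. ∎

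## 5. Proof of Theorem 3

Since $p\ge p_0$, the time of the first acceptance has bounded mean. Shifting the chain by this time does not affect the limit. We may therefore assume that $X_0$ has density at most $q(\cdot-u^0)/p_0$ in the $u$-coordinates, where $u^0$ represents $\Pi_Nx^0$. In particular, $\mathbb E\|X_0-x^0\|_s^2\to0$.

Put $\bar X(t)=X_{\lfloor tS_N\rfloor}$ and
$$w(u)=2E[\alpha1_{Q>0}]\in[0,2].$$
Convergence in measure refers to $dt\otimes\mathbb P$ on $[0,T]\times\Omega$.

**Step 1: the acceptance rate equilibrates at once.** This step follows the entropy-production idea of Guo, Papanicolaou and Varadhan [GPV].

Let $H_m$ be the relative entropy of the law of $X_m$ with respect to $\pi_N$. The logarithm of the Lebesgue density of $X_0$ is at most $CN\log N$. The normalising constant in $U$ is at most $CN$, since $\inf a_j>0$ and $\Psi$ is bounded below. Hence
$$H_0\le CN\log N+C\sum_{j\le N}(x_j^0/\lambda_j)^2=o(S_N).$$

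Let $f_m$ be the density of $X_m$ with respect to $\pi_N$. By reversibility, the pairs $(X_m,X_{m+1})$ and $(X_{m+2},X_{m+1})$ have densities $f_m(u)$ and $f_{m+1}(u')$ with respect to $\pi_N(du)P(u,du')$. The relative entropy of the first pair with respect to the second is therefore $H_m-H_{m+1}$.

Consider the antisymmetric function
$$F(u,u')=\tfrac12\big(\chi(R(u))+\chi(R(u'))\big)\tanh\big(U(u)-U(u')\big),\qquad |F|\le1,$$
and let $F_m=\mathbb EF(X_m,X_{m+1})$. Pinsker's inequality gives $|F_m+F_{m+1}|\le\sqrt{2(H_m-H_{m+1})}$. Summing, with $m_N=\lceil TS_N\rceil$, we get
$$\Big|\frac1{m_N}\sum_{m<m_N}F_m\Big|\le\sqrt{H_0/m_N}+1/m_N\longrightarrow0. \tag{10}$$

Let $Q_R=\sqrt2R\zeta+\ell^2$ and $G(R)=E[(1\wedge e^{-Q_R})\tanh(-Q_R)]$. The functions $\chi$ and $y\mapsto(1\wedge e^{-y})\tanh y$ are Lipschitz, and $\omega\le C\sqrt{r_N}$. Hence
$$F_m=\mathbb E(\chi G)(R(X_m))+O(\sqrt{r_N}).$$
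For $R>0$, let $\mathsf n_R$ be the density of $Q_R$. Then
$$G(R)=\int_0^\infty\tanh(y)\,\big(e^{-y\ell^2/R^2}-e^{-y}\big)\,\mathsf n_R(y)\,dy .$$
So $G(R)$ has the sign of $R-\ell$. Also $G$ is continuous, $G(0)<0$, and $G(R)\to\frac12$ as $R\to\infty$. Thus $\chi G\ge0$, and $\chi G$ is bounded away from zero outside each neighbourhood of $\ell$.

By (10), $R(\bar X)\to\ell$ in measure. Since $E[e^{-Q_\ell}1_{Q_\ell>0}]=\beta/2$ and $Q_\ell$ has no atom at zero, it follows that
$$p(\bar X)\to\beta\quad\text{and}\quad w(\bar X)\to\beta\quad\text{in measure}. \tag{11}$$

**Step 2: one-step moments.** Gaussian integration by parts gives $E[\alpha\eta_j]=-2\delta E[\alpha1_{Q>0}\,\partial_jU(u+\eta)]$. By Cauchy–Schwarz and (9),
$$E[\alpha\eta_j]=-\delta\big(w\,\partial_jU+e_j\big),\qquad |e_j|\le C\sqrt{w\,a_jr_N}. \tag{12}$$
In the same way, for fixed $i,j$,
$$\big|E[\alpha\eta_i\eta_j]-2\delta p\,1_{i=j}\big|\le C_j\delta^{3/2}\big(1+\sqrt w\,|\partial_jU|\big). \tag{13}$$

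**Step 3: energy bounds.** Write $\partial_jU=a_ju_j+\sqrt{a_jc_j}\,y_j$, where $y_j=j^{-s}\,\partial\Psi/\partial x_j$. Then $\sum y_j^2\le C(1+\|x\|_s^2)$. By (12) and Young's inequality, the conditional mean increment of $u_j^2$ is at most
$$-2\delta u_j(w\,\partial_jU+e_j)+2\delta\le\delta\big(-wv_j^2+2wc_jy_j^2+C\big).$$
For weights $\varrho_j\in[0,1]$, the conditional mean increment of $Y=\sum\varrho_jc_ju_j^2$ is therefore at most
$$\delta\Big(-w\sum\varrho_jc_jv_j^2+C_1\sup_j(\varrho_jc_j^2)\,w\,(1+\|x\|_s^2)+C\sum\varrho_jc_j\Big). \tag{14}$$

First take $\varrho_j=\min\{1,(2C_1c_j^2)^{-1}\}$. All but finitely many of these weights equal 1, so $\|x\|_s^2\le\sum\varrho_jc_jv_j^2+CY$. Hence (14) is at most $\delta(-\frac12w\|x\|_s^2+C+CY)$. Since $Y\le C\|x\|_s^2$, the initial mean of $Y$ is bounded. The discrete Gronwall inequality gives
$$\mathbb E\int_0^Tw(\bar X)\,\|\bar X\|_s^2\,dt\le C. \tag{15}$$
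Next take $\varrho_j=1_{j>J}$. Summing (14) and using (15), we get
$$\limsup_N\mathbb E\int_0^Tw(\bar X)\,\|(I-\Pi_J)\bar X\|_s^2\,dt\le C\Big(\|(I-\Pi_J)x^0\|_s^2+\sum_{j>J}c_j\Big). \tag{16}$$

**Step 4: passing to the limit.** By (12),
$$\frac{z^N_j(t)-z_j^N(0)}{\sigma_j}=-\ell^2\int_0^t(w\,\partial_jU+e_j)(\bar X)\,d\tau+M_j^N(t),$$
where $M^N_j$ is a linearly interpolated martingale. By (15), $(\sqrt w\,\partial_jU)(\bar X)$ is bounded in $L^2(dt\otimes\mathbb P)$ for each $j$. So the drift integrals are tight in $C([0,T])$.

By the same bound and (11)–(13), the predictable covariations of the martingales converge in probability to $2ht\,1_{i=j}$. Their increments have fourth moments $O(\delta^2)$. The martingale central limit theorem [EK, Theorem 7.1.4] gives $(M_j^N)_j\Rightarrow(\sqrt{2h}\,W_j)_j$, with independent Brownian motions $W_j$.

Along a subsequence, Skorokhod's theorem lets us assume that all coordinates and all martingales converge uniformly, almost surely. Call the limit of the coordinates $z$. Fatou's lemma, (11) and (15) give $z\in L^2([0,T];\mathcal H^s)$ almost surely. By (11) and (16), $\|\bar X-z\|_s\to0$ in measure. Therefore
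$$(w\,\partial_jU)(\bar X)\longrightarrow\beta\Big(\frac{a_jz_j}{\sigma_j}+\sigma_j\frac{\partial\Psi}{\partial x_j}(z)\Big)$$
in measure. The $L^2$ bound upgrades this to convergence in $L^1$.

So $z$ satisfies each coordinate equation of (1), with $z(0)=x^0$. Variation of constants shows that $z$ is a mild solution in $L^2([0,T];\mathcal H^s)$. Uniqueness from Section 4.3 identifies it. ∎

## 6. Proof of Theorem 4

Take $n$ large enough that $|b|\le n^2$. Let $A=-\Delta_n$. Then
$$A\ge0,\qquad \|A\|_{\rm op}\le4dn^2,\qquad \delta\operatorname{tr}A=\ell^2,\qquad \delta N\asymp n^{-2}.$$
With $K=|b|I$, we have $\nabla^2U\ge-K$ and $\delta\operatorname{tr}K\to0$.

Put $V=N\sum u_i^4$ and $Y=V^{1/2}/n^2$. Then $|u|^2\le V^{1/2}$ and $\max_iu_i^2\le(V/N)^{1/2}$.

**A bound on $\omega$.** Since $\nabla^2U=A-bI+3\lambda N\operatorname{diag}(u_i^2)$,
$$|\delta\Delta U-\ell^2|\le C(|b|n^{-2}+Y),\qquad \delta\|\nabla^2U\|_{\rm op}\le C(N^{-1}+YN^{-1/2}).$$
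The quartic term contributes at most $CN\sum(u_i^2\eta_i^2+\eta_i^4)$ to $|B|$. Therefore
$$E|B-\ell^2|\le C\big(N^{-1/2}+|b|n^{-2}+Y+n^{-4}\big).$$
Using $|(u_i+\eta_i)^3-u_i^3|\le C(u_i^2|\eta_i|+|\eta_i|^3)$, we also get
$$\sqrt\delta\,E|\nabla U(u+\eta)-\nabla U(u)|\le CN^{-1/2}(1+Y).$$
Altogether,
$$\omega\le C\big(N^{-1/2}+(1+|b|)n^{-2}+Y\big). \tag{17}$$

**Hypotheses (H1) and (H3).** For compactly supported Lipschitz $v$, integration by parts gives
$$\int v^2(u\cdot\nabla U-N)\,d\pi=2\int v\,u\cdot\nabla v\,d\pi\le\int v^2|u|^2d\pi+\|\nabla v\|^2 .$$
Moreover $u\cdot\nabla U\ge\lambda V-|b|V^{1/2}$. Young's inequality yields
$$\int v^2V\,d\pi\le C\big(N+(1+|b|)^2\big)\|v\|^2+C\|\nabla v\|^2 .$$
Combining this with (17),
$$\|\omega v\|\le C\big(N^{-1/2}+(N^{1/2}+1+|b|)n^{-2}\big)\|v\|+Cn^{-2}\|\nabla v\|.$$
So (H1) and (H3) hold with
$$\varepsilon=C\big(n^{-d/2}+n^{(d-4)/2}+(1+|b|)^{1/2}/n\big),$$
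and $\varepsilon_*\le C\varepsilon$.

**Hypothesis (H2).** If $Y\ge2/\lambda$, then $u\cdot\nabla U\ge\lambda V/2$. Since $|u|\le V^{1/4}$,
$$R\ge\tfrac\lambda2\sqrt\delta\,V^{3/4}\ge c\,n^{2-d/2}Y^{3/2}\ge cY^{3/2}.$$
By (17), $\omega\le C(1+Y)$. Thus $10\omega-R$ is bounded above, uniformly in $u$ and $n$, and (3) gives (H2).

**Convergence.** By Theorem 1(a) and telescoping, expectations of products of bounded observables at fixed times differ by $o(1)$ between stationary RWM and the stationary solution of (2). Rounding the times is harmless, because $\|e^{-t\mathcal A}-e^{-t'\mathcal A}\|\le|t-t'|/\min(t,t')$.

The map $u\mapsto\phi(f)$ is linear, with norm at most $\|f\|_\infty$. Lemma 7 with exponent 4 therefore gives tightness, as in Section 4.4. This proves convergence in law.

Finally, suppose that $\phi^\infty(0)(f)$ is not deterministic for some $f$. Then $\liminf_n\operatorname{Var}_\pi\phi(f)>0$. So $\gamma_1(\mathcal A)\le\|f\|_\infty^2/\operatorname{Var}_\pi\phi(f)$ is bounded, and Theorem 1(b) gives the formula for the gap. ∎

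## 7. The term $\delta N$ cannot be removed

For the proposal $\sigma_j=\lambda_j$ of [MPS], the gap formula of Theorem 2(c) is false in general. Take $\Psi=0$. Then $U=|u|^2/2+\text{const}$, $\ \delta N=\ell^2$, $\ \varepsilon\to0$ and $\gamma_1(\mathcal A)=1$.

Use $U$, which has variance $N/2$, as a test function. In stationarity, $Q$ converges in law to $Q_\ell\sim N(\ell^2,2\ell^2)$, with bounded fourth moments. Let $\tau=\ell/\sqrt2$, and let $\mathsf n$ be the standard normal density. By (6),
$$\limsup_N\gamma_1(\mathcal M)\le\frac{E[(1\wedge e^{-Q_\ell})Q_\ell^2]}{\beta\ell^2}=2\Big(1+\tau^2-\frac{\tau\,\mathsf n(\tau)}{\mathbb P(\zeta>\tau)}\Big).$$
At the maximiser of $h$ we have $\tau\,\mathsf n(\tau)=2\,\mathbb P(\zeta>\tau)$ and $\tau\approx1.1906$. The bound then equals $2(\tau^2-1)<0.84$.

So $\varepsilon_*$ cannot be replaced by $\varepsilon$ in Theorem 1. In particular, the gap formula does not follow from a diffusion limit alone.
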